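\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{auxremark}[equation]{Remark}
\newenvironment{remark}{\begin{auxremark}}{\hfill$\diamondsuit$\end{auxremark}}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\L{{\mathbb L}}
\def\1{{\mathbf 1}}
\def\Var{\mathrm{Var}}
\def\Ent{\mathrm{Ent}}
\def\Ric{\mathrm{Ric}}
\def\tm{t_{\mathrm{mix}}}

\begin{document}

\title[Uniform ergodicity and ultraboundedness.]{Uniform ergodicity, hitting times and ultraboundedness under a curvature bound.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ultrabounded diffusion comes down from infinity. Cattiaux and Guillin discussed the converse, and asked whether a functional inequality can be read from the integrability of a Lyapunov function. We prove that a lower bound on the curvature turns estimates on hitting times into uniform bounds on the heat kernel. More precisely
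\begin{itemize}
\item the existence of a bounded Lyapunov function, uniform ergodicity, coming down from infinity and ultraboundedness for large times are equivalent, in any dimension and without symmetry;
\item for symmetric diffusions with non-negative curvature, the uniform mixing time, the total variation mixing time and the hitting time of large sets agree up to universal constants. The first is asymptotically at most $4$ times the last, and $4$ is optimal.
\end{itemize}
Neither the curvature bound nor the boundedness of the Lyapunov function can be relaxed. We also show that for every symmetric conjugacy invariant random walk with $d$ equally likely generators, the $\L^2$ bound gives the total variation mixing time up to a factor of order $\log d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete connected Riemannian manifold, either without boundary or compact with a smooth convex boundary. We consider the operator
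$$L=\Delta+Z,$$
where $Z$ is a smooth vector field, the associated diffusion $X_t$ (normally reflected at the boundary) and its semi-group $P_t$. We assume that there is an invariant probability measure $\mu$. We write $\|\cdot\|_p$ for the norm of $\L^p(\mu)$, $p_t(x,\cdot)$ for the density with respect to $\mu$ of the law $P_t(x,\cdot)$ of $X_t$, and $T_U$ for the hitting time of a set $U$. The symmetric case is $Z=-\nabla V$, $\mu(dx)=e^{-V}dx$.

Our only geometric assumption is the Bakry--\'Emery condition
$$(C_K)\qquad \Ric-\nabla Z\ \geq\ -K ,\qquad K\in\R .$$
In $\R^d$ it reads $\langle Z(x)-Z(y),x-y\rangle\le K|x-y|^2$, so that $(C_0)$ holds for every convex potential $V$. Under $(C_K)$ the process does not explode and
\begin{equation}\label{eqgrad}
|\nabla P_tf|\le e^{Kt}\,P_t|\nabla f|
\end{equation}
for smooth $f$ which are constant outside a compact set, see \cite{Wang}.
\medskip

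There are two ways of saying that such a process forgets its starting point uniformly.
\begin{itemize}
\item The probabilistic one uses hitting times, bounded Lyapunov functions or the total variation distance, see \cite{DMT,PSo}.
\item The analytic one is ultraboundedness, that is, a uniform bound on the heat kernel, see \cite{DS,KKR,RW,BGL}.
\end{itemize}
The second is the stronger, because it controls events of arbitrarily small probability.

For the Poincar\'e and the logarithmic Sobolev inequalities, a dictionary between the two points of view was built in \cite{BCG,CGZ} and by Cattiaux and Guillin in \cite{CG}. For ultraboundedness only one direction is available. An equivalence with ``coming down from infinity'' was stated in \cite{CGZ} for some one dimensional diffusions. Section 6 of \cite{CG} reports a gap in that proof, shows that ultraboundedness implies coming down from infinity, and argues that the converse is false. Section 5 of the same paper asks whether a functional inequality can be characterized by the integrability of a Lyapunov function.

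Our first result is that the converse holds under the curvature assumption which \cite{CG} uses for the logarithmic Sobolev inequality.

\begin{theorem}\label{thmequiv}
Consider the following properties, in which $U$ and $U_a$ are bounded open sets.
\begin{enumerate}
\item[(HU1)] There exist a smooth function $W$ with $0<\inf W\le\sup W<+\infty$, constants $\lambda,b>0$ and $U$ such that $LW\le-\lambda W+b\1_{\bar U}$.
\item[(HU2)] There exist $t>0$ and $U$ such that $\inf_x\P_x(T_U\le t)>0$.
\item[(HU3)] The process is uniformly ergodic: $\sup_x\|P_t(x,\cdot)-\mu\|_{TV}\to0$.
\item[(HU4)] The process comes down from infinity: for every $a>0$ there exists $U_a$ such that $\sup_x\E_x(e^{aT_{U_a}})<+\infty$.
\item[(HU5)] There exists $T>0$ such that $\|P_T\|_{2\to\infty}<+\infty$.
\end{enumerate}
If $(C_K)$ holds for some $K$, these five properties are equivalent. Moreover $(HU5)$ holds for every $T>0$ if and only if $(HU2)$ holds for every $t>0$, with $U$ depending on $t$.
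\end{theorem}

In the symmetric case $(HU5)$ means that $p_{2T}$ is bounded, and it implies a logarithmic Sobolev inequality. The best previous characterization we know under $(C_K)$ is that of R\"ockner and Wang \cite{RW}. It requires $P_t(e^{\lambda d^2(x_0,\cdot)})$ to be bounded for all $t$ and $\lambda$. By Theorem \ref{thmequiv}, the probability of hitting a ball only has to be bounded from below.
\medskip

The proof does not involve the dimension, and it gives optimal constants. To state them, define
\begin{align*}
t_H(x)&=\inf\{t\ ;\ \P_x(T_G\le t)\ge\tfrac14\ \textrm{ for all closed $G$ with }\mu(G)\ge\tfrac12\},\\
\tm(x)&=\inf\{t\ ;\ \|P_t(x,\cdot)-\mu\|_{TV}\le\tfrac14\},\\
t_2(x)&=\inf\{t\ ;\ \|p_t(x,\cdot)-1\|_2\le\tfrac12\},\\
t_\infty&=\inf\{t\ ;\ \sup_{x,y}|p_t(x,y)-1|\le\tfrac14\},
\end{align*}
where $\|\nu-\mu\|_{TV}=\sup_A|\nu(A)-\mu(A)|$. We write $t_H$, $\tm$, $t_2$ for the suprema over $x$. One always has $t_H(x)\le\tm(x)\le t_2(x)$. In the symmetric case $t_\infty=2t_2$, because $\sup_{x,y}|p_{2t}(x,y)-1|=\sup_x\|p_t(x,\cdot)-1\|_2^2$. Let $C_P$ and $C_{LS}$ be the best constants in
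$$\Var_\mu(f)\le C_P\,\mu(|\nabla f|^2),\qquad \Ent_\mu(f^2)\le C_{LS}\,\mu(|\nabla f|^2).$$
Throughout the paper $C$ and $C'$ denote \emph{universal} constants, which may change from line to line.

\begin{theorem}\label{thmmix}
Assume that $\mu$ is symmetric.
\begin{itemize}
\item[1)] Under $(C_0)$, for every starting point $x$,
\begin{equation}\label{eqpoint}
t_2(x)\le 2\,t_H(x)+C\Big(\sqrt{C_P\,t_H(x)}+C_P\Big),
\end{equation}
and
\begin{equation}\label{eqfour}
2\,t_H\le 2\,\tm\le t_\infty\le 4\,t_H+C\sqrt{C_P\,t_H}\le C'\,t_H .
\end{equation}
The constant $4$ cannot be lowered, even if $t_H$ is replaced by $\tm$.
\item[2)] Under $(C_0)$, for every $x$,
$$t_2(x)\le t_H(x)+C\,C_{LS}\,\ln\Big(e+\frac{t_H(x)}{C_{LS}}\Big).$$
Under $(C_K)$ with $K<0$, one has $t_2(x)\le t_H(x)+C/|K|$.
\item[3)] Under $(C_K)$ with $K\ge0$, one has $t_\infty\le C\,e^{2Kt_H}\,t_H$.
\end{itemize}
\end{theorem}

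E. Milman \cite{Mil} proved that under $(C_0)$ the weakest form of concentration implies a spectral gap, with universal constants. Theorem \ref{thmmix} is a statement of the same kind for mixing times.

Let us describe what was known. For reversible chains, $\tm$ is comparable to the hitting time of large sets \cite{PSo,BHP}. The ratio $t_\infty/\tm$ is however unbounded, even among Cayley graphs of bounded degree \cite{PR}. Functional inequalities do not determine $t_\infty$ up to constants \cite{Koz,Her}. Hermon and Peres \cite{HP} characterize it through the tails of the exit times of all \emph{small} sets, and they compare it with $\tm+C_{LS}$ on trees. Under $(C_0)$, the closest results are those of Salez \cite{Sal} and of Pedrotti and Salez \cite{PS} on the cutoff phenomenon (see also \cite{Salnotes}). They pass from total variation to relative entropy, and the window $\sqrt{C_P\tm}$ comes from there. For bi-invariant diffusions on infinite dimensional compact groups, the related passage from absolute continuity to continuity of the density is studied in \cite{BSC}. To our knowledge no dimension free bound of $t_2$ or $t_\infty$ by $\tm$ was known under $(C_0)$.
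\medskip

The main estimate is proved in section \ref{secsmall}. It combines an inequality of Bakry and Ledoux \cite{BL} with a stopping argument. Theorems \ref{thmequiv} and \ref{thmmix} are deduced in sections \ref{secdown} and \ref{secmix}. In $\R^d$, Theorem \ref{thmequiv} reduces ultraboundedness to a property of an ordinary differential equation. It also shows that the counterexample of \cite{CG} has to be corrected.

In section \ref{secinteg} we give a valid counterexample, whose curvature tends to $-\infty$ as slowly as one wishes. We also show that no integrability condition on a Lyapunov function, short of boundedness, implies a logarithmic Sobolev inequality. Together with Theorem \ref{thmequiv}, this answers the question of \cite{CG} positively for ultraboundedness and negatively for the logarithmic Sobolev inequality. The last section deals with Markov chains.
\bigskip

\section{Hitting times and small sets.}\label{secsmall}

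In this section we assume $(C_K)$. Let $\Phi$ be the standard Gaussian distribution function and $\varphi=\Phi'$. For $s>0$ and $0<t<T$, put
$$a(s)=\frac{1-e^{-2Ks}}{K},\qquad \vartheta(t,T)=\frac{e^{2K(T-t)}-1}{e^{2KT}-1}\ \in(0,1).$$
For $K=0$ this means $a(s)=2s$ and $\vartheta=1-t/T$. In all cases $a$ is increasing and
\begin{equation}\label{eqtheta}
\int_{T-t}^T\frac{2\,ds}{a(s)}=\ln\frac1{\vartheta(t,T)} .
\end{equation}
If $0<\mu(A)<1$, ellipticity ensures that $P_s\1_A$ is smooth in $(s,x)$ for $s>0$ and takes its values in $(0,1)$. The first lemma is due to Bakry and Ledoux \cite{BL}, see also \cite[Section 8.6]{BGL}. We recall the proof, which does not use symmetry.

\begin{lemma}\label{lemBL}
If $0<\mu(A)<1$ and $s>0$, the function $\Phi^{-1}(P_s\1_A)$ is Lipschitz with constant $a(s)^{-1/2}$.
\end{lemma}

\begin{proof}
The function $I=\varphi\circ\Phi^{-1}$ satisfies $I''=-1/I$. Let $f$ be smooth, constant near the boundary and outside a compact set, with values in $(0,1)$. Put $\Lambda(r)=P_r(I(P_{s-r}f))$. By It\^o's formula, the Cauchy--Schwarz inequality and \eqref{eqgrad},
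$$-\Lambda\Lambda'=\Lambda\,P_r\Big(\frac{|\nabla P_{s-r}f|^2}{I(P_{s-r}f)}\Big)\ge\big(P_r|\nabla P_{s-r}f|\big)^2\ge e^{-2Kr}\,|\nabla P_sf|^2 .$$
Integrating over $[0,s]$ gives $I(P_sf)^2\ge a(s)|\nabla P_sf|^2$. This is the Lipschitz bound for $\Phi^{-1}(P_sf)$. To compare two points $x,y$ when $f=\1_A$, approximate $\1_A$ in $\L^1(P_s(x,\cdot)+P_s(y,\cdot))$.
\end{proof}

The next lemma says that the martingale $P_{T-r}\1_A(X_r)$ is unlikely to become very small unless it is small from the start. The idea of comparing such a martingale with that of a Gaussian half-space appears in Eldan's work on noise stability \cite{Eld}.

\begin{lemma}\label{lemkey}
Let $0<\mu(A)<1$, $0<t<T$, $\vartheta=\vartheta(t,T)$ and $\alpha\ge0$. For every $x$,
$$\P_x\Big(\exists\, r\le t\ ;\ P_{T-r}\1_A(X_r)\le\Phi(-\alpha)\Big)\le\exp\Big(-\tfrac12\big(\Phi^{-1}(P_T(x,A))+\alpha\sqrt\vartheta\big)_+^2\Big).$$
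\end{lemma}

\begin{proof}
For $r\le t$, the process $m_r=P_{T-r}\1_A(X_r)$ is a continuous martingale with values in $(0,1)$, and $d\langle m\rangle_r=2|\nabla P_{T-r}\1_A|^2(X_r)\,dr$. Put
$$g_r=\Phi^{-1}(m_r),\qquad N_r=\int_0^r\frac{dm}{\varphi(g)},\qquad \tau_r=\langle N\rangle_r .$$
By Lemma \ref{lemBL}, $d\tau_r\le2\,dr/a(T-r)$. Hence $e^{-\tau_r}\ge\vartheta$ for $r\le t$, by \eqref{eqtheta}.

It\^o's formula gives $dg=dN+\frac12g\,d\tau$. It follows that
$$Y_r=e^{-\tau_r/2}g_r=g_0+\int_0^re^{-\tau/2}\,dN$$
is a martingale, with bracket $1-e^{-\tau_r}\le1$. If $g_r\le-\alpha$ for some $r\le t$, then $Y_r-Y_0\le-(g_0+\alpha\sqrt\vartheta)$. We conclude with the exponential inequality for continuous martingales.
\end{proof}

We now turn this into a bound on the density. For $x\in M$, $0<t<T$ and $c\ge1$, consider the following property.
\begin{itemize}
\item[$(S_c)$] For every Borel set $A$ with $\mu(A)=e^{-y^2/2}$ and $c\le y<+\infty$,
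$$\P_x\Big(\exists\, r\le t\ ;\ P_{T-r}\1_A(X_r)\le\Phi(c-y)\Big)\ge e^{-c^2/2}.$$
\end{itemize}

\begin{proposition}\label{propnorm}
Assume $(S_c)$. If $0<\eta\le1$ and $p\,\vartheta(t,T)\ge1+\eta$, then for all $f$,
$$|P_Tf(x)|\le e^{10c^2/\eta}\,\|f\|_p .$$
\end{proposition}

\begin{proof}
Let $\mu(A)=e^{-y^2/2}$ with $y\ge c$. Lemma \ref{lemkey} with $\alpha=y-c$ yields $\Phi^{-1}(P_T(x,A))\le c-(y-c)\sqrt\vartheta\le2c-y\sqrt\vartheta$. Since $\Phi(-z)\le e^{-z_+^2/2}$,
$$P_T(x,A)\le\exp\Big(-\tfrac12\big(y\sqrt\vartheta-2c\big)_+^2\Big).$$
This is trivially true for $y<c$ too. For $z\ge0$ and $0<\varepsilon<1$ we have $(z-2c)_+^2\ge(1-\varepsilon)z^2-4c^2/\varepsilon$. Choosing $\varepsilon=\eta/4$, we get for all $A$
$$P_T(x,A)\le e^{8c^2/\eta}\,\mu(A)^{(1-\eta/4)\vartheta}.$$
Let $\|f\|_p=1$ and $\gamma=p(1-\eta/4)\vartheta$, so that $\gamma\ge1+\eta/2$. By Markov's inequality,
\begin{equation}\label{eqlayer}
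|P_Tf(x)|\le\int_0^\infty P_T(x,\{|f|>u\})\,du\le e^{8c^2/\eta}\int_0^\infty\min(1,u^{-\gamma})\,du .
\end{equation}
The last integral is at most $1+2/\eta\le e^{2/\eta}$.
\end{proof}

To check $(S_c)$ we shall use an elementary fact: for every $B\ge1$ there is $c_B\ge2$ such that
\begin{equation}\label{eqtail}
B\,(1+y^2/2)\,e^{-y^2/2}\le\Phi(c_B-y)\qquad\textrm{for all }y\ge c_B .
\end{equation}
Indeed, for $y\ge c\ge1$ one has $\Phi(c-y)\ge\varphi(y-c+1)\ge\varphi(y)\,e^{(c-1)y/2}$, while $1+y^2/2\le e^y$.

We also need a standard interpolation lemma.

\begin{lemma}\label{leminterp}
If $\|P_T\|_{p\to\infty}\le B$ with $p\ge2$ and $B\ge1$, then $\|P_{kT}\|_{2\to\infty}\le B^k$ for $k=\lceil p\rceil$.
\end{lemma}

\begin{proof}
Since $P_T$ is a contraction of $\L^1(\mu)$, the Riesz--Thorin theorem gives $\|P_T\|_{r\to s}\le B$ whenever $1\le r<p$ and $1-\frac1s=\frac p{p-1}(1-\frac1r)$. Start from $r=2$. As $(\frac p{p-1})^{k-1}\ge2$, an exponent at least $p$ is reached after at most $k-1$ steps. One more step leads to $\L^\infty$.
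\end{proof}
\bigskip

\section{Coming down from infinity and ultraboundedness.}\label{secdown}

\begin{proposition}\label{propball}
Assume $(C_K)$ and $(HU2)$, for some $t$ and $U$. Then $\|P_T\|_{p\to\infty}<+\infty$ as soon as $T>t$ and $p\,\vartheta(t,T)>1$.
\end{proposition}

\begin{proof}
Let $\delta=\inf_x\P_x(T_U\le t)$ and $B=1/\mu(U)$. Let $\mu(A)=e^{-y^2/2}$ with $y\ge c_B$, and let $s\ge T-t$. Since $\mu$ is invariant, there is a point of $\bar U$ at which
$$P_s\1_A\le\mu(A)/\mu(U)\le\Phi(c_B-y).$$
By Lemma \ref{lemBL}, on the whole of $\bar U$,
$$P_s\1_A\le\Phi\Big(c_B+\frac{\mathrm{diam}(U)}{\sqrt{a(T-t)}}-y\Big).$$
Taking $r=T_U$, we see that $(S_c)$ holds at every $x$ with
$$c=c_B+\frac{\mathrm{diam}(U)}{\sqrt{a(T-t)}}+\sqrt{2\ln(1/\delta)} .$$
It remains to apply Proposition \ref{propnorm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmequiv}]
The equivalence of $(HU1)$, $(HU2)$ and $(HU3)$ is classical and does not need curvature, see \cite{DMT} and \cite[Section 6]{CG}. Note that, by the Markov property, $(HU2)$ is the same as $\sup_x\E_x(e^{\lambda T_U})<+\infty$ for some $\lambda>0$. In particular $(HU4)\Rightarrow(HU2)$.

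The implication $(HU2)\Rightarrow(HU5)$ follows from Proposition \ref{propball}, with $T=2t$ and $p$ large, and from Lemma \ref{leminterp}.

Assume $(HU5)$. Then
\begin{equation}\label{eqtight}
\sup_xP_T(x,U^c)\le\|P_T\|_{2\to\infty}\,\mu(U^c)^{1/2}.
\end{equation}
Given $a>0$, the right hand side is less than $\frac12e^{-aT}$ when $U$ is a large ball. Hence $\P_x(T_U>kT)\le2^{-k}e^{-akT}$ and $\E_x(e^{aT_U})\le2e^{aT}$, which is $(HU4)$.

Finally, \eqref{eqtight} shows that $(HU5)$ at time $T$ gives $(HU2)$ with $t=T$. Conversely, for fixed $T$ we have $\vartheta(t,T)>1/2$ when $t$ is small. So Proposition \ref{propball} applies with $p=2$ if $(HU2)$ holds for every $t$.
\end{proof}

In $\R^d$ the noise plays no role in $(HU2)$, and we obtain an explicit criterion.

\begin{corollary}\label{corode}
Assume that $M=\R^d$ and that $(C_K)$ holds. Let $\phi_t$ be the flow of $\dot x=Z(x)$. Then $\|P_T\|_{2\to\infty}$ is finite for some $T>0$ (resp.\ for all $T>0$) if and only if $\phi_t(\R^d)$ is bounded for some $t>0$ (resp.\ for all $t>0$).
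\end{corollary}

\begin{proof}
It\^o's formula and $(C_K)$ give $\E_x|X_t-\phi_t(x)|^2\le2d\int_0^te^{2Ks}ds$. Thus $\phi_t(\R^d)$ is bounded if and only if the family $(P_t(x,\cdot))_{x\in\R^d}$ is tight. Tightness implies $(HU2)$ at time $t$, and it follows from $(HU5)$ at time $t$ by \eqref{eqtight}.
\end{proof}

\begin{remark}\label{remexample}
The last example of \cite[Section 6]{CG} is the potential $V_\beta(x)=(1+x^2)\ln^\beta(1+x^2)$ on $\R$, which we may smooth near the origin. It is stated there that the process comes down from infinity for all $\beta>0$, while it is ultrabounded only for $\beta>1$ by \cite{KKR}. But $V_\beta''$ is bounded from below, so both properties hold exactly when $\int^\infty dx/V_\beta'(x)<+\infty$, that is for $\beta>1$. In the computation of \cite{CG}, $\ln w_k$ is of order $R_{k+1}^2$ rather than $R_k^2$. The conclusion that the converse fails in general is nevertheless correct, as Proposition \ref{propexamples} will show.
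\end{remark}
\bigskip

\section{Total variation and uniform mixing times.}\label{secmix}

To remove the dimension we replace the ball $U$ by a set of measure one half which depends on $A$. The use of a maximal inequality to build this set is borrowed from \cite{BHP,HP}.

\begin{theorem}\label{thmcore}
Assume $(C_K)$. Let $x\in M$ and $t>\tm(x)$. If $\mu$ is symmetric, it is enough that $t>t_H(x)$. If $T>t$, $0<\eta\le1$ and $p\,\vartheta(t,T)\ge1+\eta$, then for all $f$,
$$|P_Tf(x)|\le e^{C/\eta}\,\|f\|_p .$$
\end{theorem}

Under $(C_0)$ this says that $p_T(x,\cdot)$ has a bounded $\L^q$ norm as soon as $T$ exceeds $qt$ by a fixed proportion.

\begin{proof}
By Proposition \ref{propnorm} it is enough to check $(S_c)$ for the universal constant $c=c_{2e}$ of \eqref{eqtail}. Note that $e^{-c^2/2}\le1/4$. Let $\mu(A)=e^{-n}$ with $n=y^2/2$ and $y\ge c$.

If $t>\tm(x)$, take $G=\{P_{T-t}\1_A\le2e^{-n}\}$. Then $\mu(G)\ge1/2$ by Markov's inequality, so $\P_x(X_t\in G)\ge1/4$. We get $(S_c)$ by taking $r=t$.

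In the symmetric case, put $f^*=\sup_{T-t\le s\le T}P_s\1_A$, which is a continuous function. The maximal inequality for symmetric Markov semi-groups \cite[Chapter IV]{Stein} states that $\|\sup_sP_sf\|_q\le\frac q{q-1}\|f\|_q$ for $f\ge0$ and $q>1$. With $q=1+1/n$ it gives
$$\mu(f^*)\le(1+n)\,e^{-n/q}\le e\,(1+n)\,e^{-n}.$$
Hence the closed set $G=\{f^*\le2e(1+n)e^{-n}\}$ has measure at least $1/2$. If $t>t_H(x)$, it is hit before time $t$ with probability at least $1/4$. By \eqref{eqtail}, we get $(S_c)$ by taking $r=T_G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmix}]
We begin with two facts which do not use curvature. First, suppose that $|P_Tf(x)|\le B\|f\|_2$ for all $f$. Then $\|p_T(x,\cdot)-1\|_2\le B$, and the Poincar\'e inequality gives
\begin{equation}\label{eqgap}
t_2(x)\le T+C_P\ln(2B).
\end{equation}
Second,
\begin{equation}\label{eqCP}
C_P\le t_H/\ln(4/3).
\end{equation}
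Indeed, let $t>t_H$, let $f$ be smooth with median $m$, and let $G=\{f\le m\}$. The symmetric semi-group killed on $G$ has norm at most $3/4$ at time $t$ in $\L^\infty$, hence also in $\L^2$. Therefore $\ln(4/3)\,\mu((f-m)_+^2)\le t\,\mu(|\nabla(f-m)_+|^2)$. Adding the same inequality for $(f-m)_-$ gives \eqref{eqCP}.
\smallskip

1) Let $t>t_H(x)$, $0<\eta\le1/2$ and $T=2t/(1-\eta)$. Then $2\vartheta=1+\eta$ and $T\le2t+4\eta t$. Theorem \ref{thmcore} with $p=2$ and \eqref{eqgap} yield
$$t_2(x)\le2t+4\eta t+C\,C_P/\eta .$$
The choice $\eta=\min(1/2,\sqrt{C_P/t})$ proves \eqref{eqpoint}. Then \eqref{eqfour} follows from $t_\infty=2t_2$ and \eqref{eqCP}. Optimality is shown in Example \ref{exfour} below.
\smallskip

2) Let $t>t_H(x)$. Under $(C_0)$, take $T=t+C_{LS}$ and $p=2/\vartheta=2(1+t/C_{LS})$. Theorem \ref{thmcore} gives $|P_Tf(x)|\le C\|f\|_p$. By Gross' theorem, $\|P_sf\|_p\le\|f\|_2$ for $s=\frac14C_{LS}\ln p$. Thus $|P_{T+s}f(x)|\le C\|f\|_2$, and we conclude with \eqref{eqgap} and $C_P\le C_{LS}/2$.

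If $K<0$, take $T=t+1/|K|$. Then $\vartheta\ge1-e^{-2}>3/4$, so Theorem \ref{thmcore} applies with $p=2$ and $\eta=1/2$. We conclude with \eqref{eqgap} and $C_P\le1/|K|$.
\smallskip

3) Let $t>t_H$ and $T=2t$, so that $\vartheta=1/(e^{2Kt}+1)$. With $p=2/\vartheta\le4e^{2Kt}$, Theorem \ref{thmcore} gives $\|P_T\|_{p\to\infty}\le C$. By Lemma \ref{leminterp}, \eqref{eqgap} and \eqref{eqCP}, we get $t_2\le Cpt$.
\end{proof}

\begin{example}\label{exfour}
Take $M=[0,\ell]$ and $Lf=f''-f'$. Then $(C_0)$ holds and $C_P\le4$. We let $\ell\to+\infty$.

Copies of the process driven by the same Brownian motion $B$ stay ordered. They have all coalesced when the copy started at $\ell$ reaches $0$. This happens no later than the first zero of $\ell-r+\sqrt2B_r$, so that $\tm\le(1+o(1))\ell$.

On the other hand, let $w=\sqrt\ell$ and $f(x)=e^{x/2}\sin(\pi(\ell-x)/w)\,\1_{[\ell-w,\ell]}(x)$. Its Rayleigh quotient is $\frac14+\pi^2/w^2$, and its support has measure at most $e^{w-\ell}$. By the spectral theorem and Jensen's inequality,
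$$e^{-T(\frac14+\pi^2/w^2)}\,\|f\|_2^2\le\mu(fP_Tf)\le\|p_T\|_\infty\,\|f\|_1^2\le\|p_T\|_\infty\,e^{w-\ell}\,\|f\|_2^2 .$$
Hence $t_\infty\ge(4-o(1))\ell$. The constant $4$ in \eqref{eqfour} is thus optimal, and so is the constant $2$ in \eqref{eqpoint}. \hfill$\diamondsuit$
\end{example}

When $M$ is homogeneous, $p_t(x,x)$ does not depend on $x$, and we obtain the following.

\begin{corollary}\label{corhom}
Consider $L=\Delta$ on a compact homogeneous manifold with $\Ric\ge0$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Define $t_*$ by $\sum_{k\ge1}e^{-\lambda_kt_*}=1/4$. Then
$$\frac{t_*}{C}\le\tm\le\frac{t_*}2,\qquad \tm\ge\frac{t_*}4-C\sqrt{\frac{t_*}{\lambda_1}} .$$
If $\Ric\ge\kappa>0$, then $\tm\ge t_*/2-C/\kappa$.
\end{corollary}

\begin{proof}
Here $t_\infty=t_*$ and $C_P=1/\lambda_1$. Apply Theorem \ref{thmmix} and $t_H\le\tm\le t_*/2$.
\end{proof}

\begin{remark}
The total variation mixing time of these spaces is thus determined by the spectrum up to a universal constant. When $\kappa t_*\to+\infty$ it is equivalent to $t_*/2$, which gives a general reason for the sharpness of the $\L^2$ computations of \cite{Mel} on the classical symmetric spaces. For a flat torus, $\sqrt{t_*}$ is a fixed multiple of the smoothing parameter of the lattice \cite{MR}. Corollary \ref{corhom} then says that this parameter and its total variation analogue agree up to a factor independent of the dimension.
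\end{remark}
\bigskip

\section{Integrability of Lyapunov functions and the role of curvature.}\label{secinteg}

By Theorem \ref{thmequiv}, a bounded Lyapunov function and a curvature bound imply, in the symmetric case, a logarithmic Sobolev inequality. We show that any weakening of either assumption, of the two kinds below, destroys this conclusion. It then destroys $(HU5)$ as well.

\begin{proposition}\label{propexamples}
Let $k$ and $\Psi$ be non-decreasing functions from $\R^+$ to $[1,+\infty)$, with $k\to+\infty$ at infinity. Consider $Lf=f''-V'f'$ on $\R$.
\begin{itemize}
\item[1)] There is a smooth $V$ with $V''(x)\ge-k(|x|)$ such that $(HU1)$ and $(HU4)$ hold, $(HU2)$ holds for every $t>0$, and $C_{LS}=+\infty$.
\item[2)] There are a smooth convex $V$ and a smooth function $W\ge1/2$ such that $LW\le-\frac18W+b\1_{[-1,1]}$, $\mu(\Psi(W))<+\infty$ and $C_{LS}=+\infty$.
\end{itemize}
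\end{proposition}

\begin{proof}
In both cases $V$ is even, and we define $v=V'$ on $\R^+$. We take $v(x)=x$ on an interval $[0,y_0]$ with $y_0\ge1$, we put $g_0=y_0$, and we keep $v\ge1$ on $[1,+\infty)$. The normalization of $\mu=e^{-V}dx$ then gives $V\ge0$. We describe $v$ as a piecewise linear function. Rounding the corners on very short intervals does not affect the argument, which rests on two observations.

First, suppose that $v'\ge-v^2/4$ on $[1,+\infty)$, and put $w(x)=\int_1^{|x|}dy/v(y)$. For $|x|\ge1$,
\begin{equation}\label{eqw}
Lw=-1-\frac{v'}{v^2}\le-\frac34,\qquad L(e^{w/2})\le-\frac18\,e^{w/2}.
\end{equation}
We let $W$ be a smooth extension of $e^{w/2}$ to $[-1,1]$, with values in $[1/2,1]$ there.

Second, suppose that $g\ge1$ and $0\le v\le2g$ on $J=[y-1/g,y]$. The density of $\mu$ varies by a factor at most $e^2$ on $J$. A tent function $f$ supported by $J$ thus satisfies $\mu(f'^2)\le Cg^2\mu(f^2)$. By Jensen's inequality it also satisfies $\Ent_\mu(f^2)\ge\mu(f^2)\ln(1/\mu(J))$. Hence
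\begin{equation}\label{eqlower}
C_{LS}\ge\frac{V(y)-2}{Cg^2}.
\end{equation}

1) Let $K_j=4j^2$, and choose $y_0$ with $k(y_0)\ge K_1$. For $j\ge1$, choose $g_j\ge\max(g_{j-1},K_j)$ with $k(g_j)\ge K_{j+1}$, and put $y_j=y_{j-1}+1+g_j$. On $[y_{j-1},y_{j-1}+1]$ let $v$ increase from $g_{j-1}$ to $(K_j+1)g_j$. On $[y_{j-1}+1,y_j]$ let it decrease with slope $-K_j$, down to $g_j$. Then $v'\ge-k$ and $v'\ge-v^2/4$. Moreover
$$\int_{y_{j-1}}^{y_j}\frac{dy}{v(y)}\le\frac1{g_{j-1}}+\frac{\ln(K_j+1)}{K_j},$$
which is summable. So $W$ is bounded. By \eqref{eqw},
$$\sup_x\E_x(T_{(-R,R)})\le\frac43\int_R^\infty\frac{dy}{v(y)}\ \longrightarrow\ 0\qquad\textrm{as }R\to+\infty .$$
This gives $(HU2)$ for every $t$, and $(HU4)$ by the Markov property. Finally $V(y_j)\ge K_jg_j^2/2$ and $v\le2g_j$ on $[y_j-1/g_j,y_j]$. So \eqref{eqlower} gives $C_{LS}=+\infty$.

2) Let $y_0=1$, let $(g_j)$ be an increasing sequence, and put $y_j=y_{j-1}+1+jg_j$. Let $v$ increase from $g_{j-1}$ to $g_j$ on $[y_{j-1},y_{j-1}+1]$, and let $v=g_j$ on $[y_{j-1}+1,y_j]$. Then $V$ is convex and $V(y_j)\ge jg_j^2$, so that $C_{LS}=+\infty$ by \eqref{eqlower}. On $[y_j,y_{j+1}]$ we have $w\le(j+2)^2$, whatever the sequence $(g_j)$. Since $v\ge1$, we also have $\mu([y_j,y_{j+1}])\le e^{-V(y_j)}\le e^{-g_j^2}$ for $j\ge1$. It remains to choose $g_j$ so large that $\Psi(e^{(j+2)^2})\,e^{-g_j^2}\le2^{-j}$.
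\end{proof}

Since the Gaussian measure admits no bounded Lyapunov function, the logarithmic Sobolev inequality is not characterized by any condition $\mu(\Psi(W))<+\infty$, even among convex potentials on the line.
\bigskip

\section{Markov chains.}\label{secchains}

Let $Q$ be an irreducible transition matrix on a finite set with at least two points, reversible with respect to $\mu$. Assume that its non-zero entries are at least $1/d$. Let $L=Q-Id$ and $P_t=e^{tL}$, and define $\tm$ and $t_\infty$ as before. For $f>0$ put
$$J(f)(x)=\big(L(f\ln f)-(1+\ln f)Lf\big)(x)=\sum_yQ(x,y)\,f(x)\,h\Big(\frac{f(y)}{f(x)}\Big),$$
where $h(\rho)=\rho\ln\rho-\rho+1$. In place of $(C_0)$ we assume
$$(C_0')\qquad J(P_sf)\le P_s(J(f))\quad\textrm{ for all $f>0$ and $s\ge0$.}$$
Commutation relations of this type are used in \cite{Cha}.

The main example is a random walk on a finite group. There $Q(x,\sigma x)=m(\sigma)$, where $m$ is a symmetric probability measure with generating support, \emph{constant on conjugacy classes}. This includes all symmetric walks on abelian groups. For such a walk $P_s$ commutes with the translations $f\mapsto f(\sigma\,\cdot)$. Since $(u,v)\mapsto u\,h(v/u)$ is convex, $(C_0')$ follows from Jensen's inequality.

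\begin{theorem}\label{thmchain}
Under $(C_0')$, and in particular for conjugacy invariant walks,
$$2\,\tm\le t_\infty\le C\,\ln(1+d)\ \tm .$$
\end{theorem}

The factor $\ln(1+d)$ cannot be improved. If $m$ is uniform on a group with $d$ elements, then $\tm\le\ln4$ and $t_\infty=\ln(4(d-1))$. In the proof it replaces the chain rule, through a bound on the jumps of $\ln P_sf$. This idea is due to Salez, see \cite{Salnotes}.

\begin{proof}
Only the upper bound needs a proof. Let $t=\tm$. For all $x,y$,
\begin{equation}\label{eqoverlap}
\mu\big(\min(p_t(x,\cdot),p_t(y,\cdot))\big)\ge1/2 .
\end{equation}
We record some crude consequences. The chain jumps before time $t$ with probability at most $t$, so $t\ge1/4$. It makes more than $8t$ jumps with probability at most $1/8$, so the diameter $D$ of its graph is at most $16t$. There are at most $(1+d)^D$ points, and $\mu$ changes by a factor at most $d$ along an edge, so $\min\mu\ge(1+d)^{-2D}$. By reversibility, the Cauchy--Schwarz inequality and \eqref{eqoverlap}, $p_s\ge1/4$ for $s\ge2t$.

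Fix a non-empty set $A$, and put $u_s=P_s\1_A$ and $\ell_s=\ln(1/u_s)\ge0$. What precedes shows that
\begin{equation}\label{eqcrude}
\ell_s\le C\,s\,\ln(1+d)\qquad\textrm{for }s\ge2t .
\end{equation}
For $0<f\le1$, $(C_0')$ gives
$$-P_sf\,\ln P_sf\ge P_s(f\ln f)-P_sf\,\ln P_sf=\int_0^sP_r\big(J(P_{s-r}f)\big)\,dr\ge s\,J(P_sf).$$
Letting $f$ tend to $\1_A$ and writing $\rho_{xy}=u_s(y)/u_s(x)$, we obtain
\begin{equation}\label{eqrev}
\sum_yQ(x,y)\,h(\rho_{xy})\le\frac{\ell_s(x)}s .
\end{equation}

Let $s\ge2t$ and $Q(x,y)>0$. By \eqref{eqrev} at the point $y$ and \eqref{eqcrude}, $h(1/\rho_{xy})\le Cd\ln(1+d)$. Hence $\rho_{xy}\ge e^{-\Lambda}$, where $\Lambda=C\ln(1+d)\ge1$. For $\rho\ge e^{-\Lambda}$ one has $\rho-1-\ln\rho\le C\Lambda\,h(\rho)$, as one sees by separating the cases $\rho\ge1/2$ and $\rho<1/2$. Using \eqref{eqrev} again, we get for $s\ge2t$
$$(L-\partial_s)\ell_s(x)=\sum_yQ(x,y)\,(\rho_{xy}-1-\ln\rho_{xy})\le\frac{C\Lambda}s\,\ell_s(x).$$
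Take $T=t+2\Lambda t$. For $r\le t$ we have $\frac d{dr}P_r\ell_{T-r}\le\frac Ct\,P_r\ell_{T-r}$, and therefore
$$P_t\ell_{T-t}\le e^{C}\,\ell_T .$$
This is the substitute for Lemma \ref{lemkey}.

The set $\{u_{T-t}\le2\mu(A)\}$ has measure at least $1/2$, so $X_t$ belongs to it with probability at least $1/4$. Thus $P_t\ell_{T-t}\ge\frac14\ln(1/(2\mu(A)))$. We have proved that, for a universal $\gamma\in(0,1)$ and all $x$ and $A$,
$$P_T(x,A)\le(2\mu(A))^{\gamma}.$$
As in \eqref{eqlayer}, this yields $\|P_T\|_{2/\gamma\to\infty}\le C$. By Lemma \ref{leminterp}, $\|P_{kT}\|_{2\to\infty}\le C$ for a universal $k$. Finally, let $C_P$ be the inverse of the spectral gap. Testing the definition of $t$ on an eigenfunction gives $e^{-t/C_P}\le1/2$. By \eqref{eqgap}, $t_\infty=2t_2\le C\Lambda t$.
\end{proof}

\begin{remark}
For a conjugacy invariant walk, $t_\infty$ is the solution of
$$\sum_{\chi\neq1}\chi(e)^2\,\exp\Big(-t\Big(1-\sum_\sigma m(\sigma)\frac{\chi(\sigma)}{\chi(e)}\Big)\Big)=\frac14,$$
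where $\chi$ runs over the irreducible characters. Theorem \ref{thmchain} shows that, in continuous time, the Fourier bound of Diaconis and Shahshahani \cite{DSh} is always sharp up to a factor $C\ln(1+d)$.

It also gives a comparison principle in total variation. Let $m'$ be any symmetric probability measure on the same group, whose Dirichlet form is at least $\kappa$ times that of $m$. On a group, $t_\infty$ is a function of the eigenvalues. So the min-max principle gives $t_\infty(m')\le t_\infty(m)/\kappa$, and
$$\tm(m')\le\frac{C\ln(1+d)}\kappa\ \tm(m).$$
For general Cayley graphs, $\tm$ is known to be sensitive to such perturbations \cite{HK}.
\end{remark}

We do not know whether Theorem \ref{thmchain} remains true when $(C_0')$ is replaced by non-negative curvature in the sense of Bakry--\'Emery or of Ollivier.

\begin{thebibliography}{99}

\bibitem{BCG} D. Bakry, P. Cattiaux and A. Guillin. Rate of convergence for ergodic continuous Markov processes: Lyapunov versus Poincar\'e. \emph{J. Funct. Anal.} 254 (2008).

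\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux. \emph{Analysis and geometry of Markov diffusion operators}. Springer, 2014.

\bibitem{BL} D. Bakry and M. Ledoux. L\'evy--Gromov's isoperimetric inequality for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123 (1996).

\bibitem{BHP} R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45 (2017).

\bibitem{BSC} A. Bendikov and L. Saloff-Coste. Central Gaussian semigroups of measures with continuous density. \emph{J. Funct. Anal.} 186 (2001).

\bibitem{CG} P. Cattiaux and A. Guillin. Hitting times, functional inequalities, Lyapunov conditions and uniform ergodicity. \emph{J. Funct. Anal.} 272 (2017). We refer to the arXiv version of April 2016.

\bibitem{CGZ} P. Cattiaux, A. Guillin and P.-A. Zitt. Poincar\'e inequalities and hitting times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49 (2013).

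\bibitem{Cha} D. Chafa\"{\i}. Binomial-Poisson entropic inequalities and the $M/M/\infty$ queue. \emph{ESAIM Probab. Stat.} 10 (2006).

\bibitem{DS} E. B. Davies and B. Simon. Ultracontractivity and the heat kernel for Schr\"odinger operators and Dirichlet Laplacians. \emph{J. Funct. Anal.} 59 (1984).

\bibitem{DSh} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).

\bibitem{DMT} D. Down, S. P. Meyn and R. L. Tweedie. Exponential and uniform ergodicity of Markov processes. \emph{Ann. Probab.} 23 (1995).

\bibitem{Eld} R. Eldan. A two-sided estimate for the Gaussian noise stability deficit. \emph{Invent. Math.} 201 (2015).

\bibitem{Her} J. Hermon. On sensitivity of uniform mixing times. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).

\bibitem{HK} J. Hermon and G. Kozma. Sensitivity of mixing times of Cayley graphs. \emph{Canad. J. Math.} 76 (2024).

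\bibitem{HP} J. Hermon and Y. Peres. A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities. \emph{Probab. Theory Related Fields} 170 (2018).

\bibitem{KKR} O. Kavian, G. Kerkyacharian and B. Roynette. Quelques remarques sur l'ultracontractivit\'e. \emph{J. Funct. Anal.} 111 (1993).

\bibitem{Koz} G. Kozma. On the precision of the spectral profile. \emph{ALEA} 3 (2007).

\bibitem{Mel} P.-L. M\'eliot. The cut-off phenomenon for Brownian motions on compact symmetric spaces. \emph{Potential Anal.} 40 (2014).

\bibitem{MR} D. Micciancio and O. Regev. Worst-case to average-case reductions based on Gaussian measures. \emph{SIAM J. Comput.} 37 (2007).

\bibitem{Mil} E. Milman. On the role of convexity in isoperimetry, spectral gap and concentration. \emph{Invent. Math.} 177 (2009).

\bibitem{PS} F. Pedrotti and J. Salez. A transport approach to the cutoff phenomenon. Preprint, 2025.

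\bibitem{PR} Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. \emph{Electron. J. Probab.} 9 (2004).

\bibitem{PSo} Y. Peres and P. Sousi. Mixing times are hitting times of large sets. \emph{J. Theoret. Probab.} 28 (2015).

\bibitem{RW} M. R\"ockner and F.-Y. Wang. Supercontractivity and ultracontractivity for (non-symmetric) diffusion semigroups on manifolds. \emph{Forum Math.} 15 (2003).

\bibitem{Sal} J. Salez. Cutoff for non-negatively curved diffusion processes. Preprint, 2025.

\bibitem{Salnotes} J. Salez. Modern aspects of Markov chains: entropy, curvature and the cutoff phenomenon. arXiv:2508.21055.

\bibitem{Stein} E. M. Stein. \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}. Princeton University Press, 1970.

\bibitem{Wang} F.-Y. Wang. \emph{Analysis for diffusion processes on Riemannian manifolds}. World Scientific, 2014.

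\end{thebibliography}

\end{document}
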